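\documentclass[11pt]{article}
\usepackage{tgpagella}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PA}{\textnormal{PA}}
\newcommand{\CT}{\textnormal{CT}}
\newcommand{\INT}{\textnormal{INT}}
\newcommand{\Coll}{\textnormal{Coll}}
\newcommand{\SRP}{\textnormal{SRP}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\dpt}{\textnormal{dp}}
\newcommand{\view}{\textnormal{view}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{{#1}^{\circ}}
\newcommand{\LPA}{\mathcal{L}_{\PA}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

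\title{Locality of compositional truth and its $\omega_1$-like models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a partial inductive truth predicate can be turned into a full compositional one by a first-order definition whose only further ingredient is a \emph{bounded} set. Such a set exists whenever some nonstandard initial segment of the model is countable, and the resulting predicate satisfies internal induction and full collection. This yields an uncountable counterpart of the Kotlarski--Krajewski--Lachlan theorem: an $\omega_1$-like model of Peano Arithmetic carries a full compositional truth predicate iff it carries a partial inductive one, iff it has a proper recursively saturated elementary end-extension.

We also settle the end-extension problem for uncountable models of truth. There is a conservative theory of compositional truth all of whose models have proper elementary end-extensions. On the other hand, some $\omega_1$-like model of compositional truth with internal induction has no proper end-extension satisfying Tarski's axioms.
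\end{abstract}

\section{Introduction}

Axiomatic theories of truth arise when a base theory, typically Peano Arithmetic ($\PA$), is enriched with a predicate $T$ meant to hold of the codes of true sentences. The basic example is $\CT^-$. It postulates Tarski's clauses for all arithmetical sentences, and no induction for formulae which mention $T$.

One of the oldest questions about this theory is which models of $\PA$ can be expanded to it. Among countable nonstandard models, these are exactly the recursively saturated ones, by the work of Kotlarski, Krajewski and Lachlan \cite{kkl,lachlan}. In the uncountable case, recursive saturation is not enough. By a result of Smith \cite{smith}, the recursively saturated $\omega_1$-like models built by Kaufmann \cite{kaufmann} and Shelah \cite{shelah} have no such expansion. Łełyk and Wcisło \cite{lw-models} found a stronger necessary condition. The model has to carry a \emph{partial inductive} truth predicate: one which is compositional only up to some nonstandard depth, but satisfies full induction. They left the converse open. The difficulty is that the classical constructions of full truth predicates either enlarge the model or list its formulae in order type $\omega$.

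The $\omega_1$-like models are of special interest, because every predicate on such a model satisfies collection. Kaye asked whether $\CT^-$ with the full collection scheme is conservative over $\PA$. Łełyk and Wcisło \cite{lw-local} proved this for a local form of collection, and asked whether countable models of $\CT^-$ with internal induction can always be end-extended. Wcisło \cite{wcislo} answered both questions positively, the second one under a regularity assumption, and obtained $\omega_1$-like models of $\CT^-$ as unions of specially built chains. This does not tell us whether a \emph{given} $\omega_1$-like model has a truth predicate, nor whether an uncountable model of truth can be end-extended.

In this paper, we answer both of these questions. Our main result, Theorem \ref{th_main}, says that the passage from partial to full truth is a local matter. A full truth predicate can be defined from a partial inductive one together with a subset of an arbitrarily short nonstandard initial segment. To find this subset, we only need that segment to be countable, however large the model is. We draw the following conclusions.
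\begin{itemize}
\item For models with a countable nonstandard initial segment, and for $\omega_1$-saturated models, the necessary condition of \cite{lw-models} is sufficient. Internal induction and full collection can be added at no cost (Theorem \ref{th_char}).
\item An $\omega_1$-like model expands to $\CT^-$ iff it has a proper recursively saturated elementary end-extension (Theorem \ref{th_omega1}).
\item Compositional truth with full collection is conservative over every extension of $\PA$ with new predicates and collection for them. In particular, it can be iterated (Theorem \ref{th_base}).
\item The MacDowell--Specker theorem holds in all cardinalities for a conservative theory which contains $\CT^-$, internal induction and collection (Corollary \ref{cor_theta}). It fails for these three principles alone, so countability is essential in Wcisło's end-extension theorem (Theorem \ref{th_dead}).
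\end{itemize}

The idea of evaluating a deep formula by assigning to it a shallow copy is due to Pakhomov, and is used in \cite{wcislo}. What is new here is that the copy can be chosen by looking at a bounded amount of information about the formula. For this purpose we colour formulae and inspect coloured neighbourhoods, as is done in distributed graph algorithms \cite{linial}. The counterexample in Theorem \ref{th_dead} uses the obstruction to end-extensions discovered by Mills \cite{mills}.

\section{Preliminaries}

We collect here the notation and the known results used later.

\subsection{Arithmetic and coding}

The language of $\PA$ is denoted by $\LPA$. Its logical symbols are $\neg,\vee,\exists$. We identify syntactic objects with their codes. We write $\num{x}$ for the numeral of $x$ and $\val{s}$ for the value of a closed term $s$. The \df{depth} $\dpt(\phi)$ of a formula is $0$ if $\phi$ is atomic. Otherwise it exceeds by one the greatest depth of an immediate subformula of $\phi$. We set $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$.

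A set or a function is \df{$M$-finite} if it is coded by an element of $M\models\PA$. ``Definable'' always means definable with parameters. The \df{collection scheme} $\Coll$ consists of the universal closures of
\[
\forall x<a\,\exists y\,\phi(x,y)\ \rightarrow\ \exists b\,\forall x<a\,\exists y<b\,\phi(x,y),
\]
where $\phi$ ranges over the whole language under consideration. In any language extending $\LPA$, full induction is equivalent to $\Delta_0$-induction together with $\Coll$; see \cite[Chapter 7]{kaye}.

\subsection{Models of arithmetic}

We write $\cM\prec_e\cN$ if $\cN$ is an elementary extension of $\cM$ in which all new elements lie above all old ones. Such an extension is \df{conservative} if the trace on $M$ of every set definable in $\cN$ is definable in $\cM$.

\begin{theorem}[MacDowell--Specker, Gaifman; see {\cite[Theorem 2.2.8]{ks}}]\label{th_ms}
Every expansion of a model of $\PA$ to a countable language which satisfies full induction has a proper conservative elementary end-extension of the same cardinality.
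\end{theorem}

A model is \df{$\omega_1$-like} if it is uncountable and all its proper initial segments are countable. Countable subsets of such a model are bounded, which gives the following.

\begin{fact}\label{f_coll}
Every expansion of an $\omega_1$-like model satisfies $\Coll$.
\end{fact}

\subsection{Truth}

\begin{definition}
The theory $\CT^-$ extends $\PA$ with a unary predicate $T$ and the following axioms, in which the syntactic variables are quantified within the theory.
\begin{enumerate}
\item $T$ holds only of arithmetical sentences.
\item $T(s=t)\equiv \val{s}=\val{t}$, for closed terms $s,t$.
\item $T\neg\phi\equiv\neg T\phi$, for sentences $\phi$.
\item $T(\phi\vee\psi)\equiv T\phi\vee T\psi$, for sentences $\phi,\psi$.
\item $T\exists v\phi\equiv\exists x\,T\phi[\num{x}/v]$, for sentences $\exists v\phi$.
\item $T\phi(\bar s)\equiv T\phi(\bar t)$, for sequences $\bar s,\bar t$ of closed terms with the same values.
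\end{enumerate}
In $\CT^-\res[0,c]$, the predicate holds only of sentences of depth at most $c$, and axioms 3--5 are required only when the compound sentence has depth at most $c$. Adding full induction gives $\CT\res[0,c]$. If $(M,S)\models\CT\res[0,c]$ for a nonstandard $c$, we call $S$ a \df{partial inductive truth predicate}.
\end{definition}

\df{Internal induction}, $\INT$, is the sentence stating that for every formula $\phi(v)$, the property $T\phi(\num{x})$ satisfies the induction axiom. The \df{structural regularity principle}, $\SRP$, states that $T$ is invariant under renaming bound variables and replacing closed terms with closed terms of the same value. It follows from $\CT\res[0,c]$ by induction on depth.

For every $k\in\omega$, there is an arithmetical formula $\Tr_k$ which provably in $\PA$ satisfies $\CT^-\res[0,k]$. Hence, by compactness, every countable model of $\PA$ has a countable elementary extension with a partial inductive truth predicate. By overspill, a model with such a predicate is recursively saturated. We will use one deeper result.

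\begin{theorem}[Łełyk--Wcisło \cite{lw-models}; see also \cite{kw}]\label{th_lw}
If $(M,T)\models\CT^-$ and $M$ is nonstandard, then $M$ carries a partial inductive truth predicate.
\end{theorem}

\section{The main result}

\begin{theorem}\label{th_main}
Let $(M,S)\models\CT\res[0,c]$, where $c$ is nonstandard and $M$ has any cardinality. Let $b\in M$ be a nonstandard element such that $[0,b]$ is countable. Then there are a set $A\subseteq[0,b]$ and a set $T$ definable in $(M,S,A)$ such that:
\begin{enumerate}
\item $(M,T)\models\CT^-+\SRP+\INT+\Coll$.
\item Whenever $(M,S)\prec_e(N,S')$, the same definition read in $(N,S',A)$ gives a set $T'$ with $(M,T)\prec_e(N,T')$.
\end{enumerate}
Given $k\le c$ with $c-k$ nonstandard, we can also require that $T$ agree with $S$ on all sentences of depth at most $k$.
\end{theorem}

The boundedness of $A$ matters because of the next observation, which is proved by a standard Feferman--Vaught style induction. A bounded predicate may destroy induction, but it cannot destroy collection.

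\begin{proposition}\label{p_bounded}
Let $\cM$ be an expansion of $M\models\PA$ and let $2\le b\in M$. Suppose that $\cM\models\Coll$ and that for every $n\in\omega$, all definable subsets of $[0,\exp_n(b)]$ are $M$-finite. (Both assumptions follow from full induction.) Let $A\subseteq[0,b]$ be arbitrary. Then $(\cM,A)\models\Coll$, and $(\cM,A)\prec_e(\cN,A)$ whenever $\cM\prec_e\cN$.
\end{proposition}

\begin{proof}
To each formula $\phi(\bar x)$ of the language with $A$, we assign a number $b_\phi$ lying below some $\exp_n(b)$, a function $F_\phi$ definable in $\cM$ with values below $b_\phi$, and a set $A_\phi\subseteq[0,b_\phi)$, such that
\begin{equation}\label{e_factor}
\phi(\bar x)\ \textnormal{ holds iff }\ F_\phi(\bar x)\in A_\phi.
\end{equation}
If $\phi$ is atomic and does not involve $A$, let $F_\phi$ be its characteristic function and let $A_\phi=\{1\}$. If $\phi$ is $A(s(\bar x))$, let $F_\phi=\min(s,b+1)$ and $A_\phi=A$. For a negation, keep the function and complement the set. For $\psi\vee\chi$, let $F_\phi=F_\psi\cdot b_\chi+F_\chi$, and let $A_\phi$ consist of the numbers $z\cdot b_\chi+z'$ with $z<b_\psi$, $z'<b_\chi$, and either $z\in A_\psi$ or $z'\in A_\chi$. If $\phi$ is $\exists y\,\psi(\bar x,y)$, let $b_\phi=2^{b_\psi}$, and let $F_\phi(\bar x)$ be the binary code of the set
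\[
\set{}{}\{F_\psi(\bar x,y)\mid y\in M\}\subseteq[0,b_\psi).
\]
This set is $M$-finite by assumption. Let $A_\phi$ consist of the codes of those subsets of $[0,b_\psi)$ which meet $A_\psi$.

An end-extension has no new elements below $b_\phi$. Thus if $\cM\prec_e\cN$, the same induction proves \eqref{e_factor} in $(\cN,A)$, with the same $A_\phi$ and the same definition of $F_\phi$. This gives elementarity.

Suppose now that $\forall x<a\,\exists y\,\phi(x,y)$; we suppress parameters. By collection in $\cM$, there is $B$ such that for all $x<a$ and $z<b_\phi$, if $F_\phi(x,y)=z$ for some $y$, then this holds for some $y<B$. By \eqref{e_factor}, we get $\forall x<a\,\exists y<B\,\phi(x,y)$.
\end{proof}

Our plan is to prune each formula $\phi$ to a formula $\phi^*$ of depth at most $c$, and to call $\phi$ true if $S(\phi^*)$ holds. This works if the pruning commutes with connectives and quantifiers. Cutting all branches at a fixed distance from the root does not have this property. Moreover, the shape of a formula near its root cannot determine where to cut: long chains of negations all look alike there, while their truth values have to alternate. We therefore add labels which break this symmetry, using only boundedly many of them.

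Fix $M\models\PA$ and $1\le d\in M$. The next definition is to be read inside $M$. A \df{word} is a binary string.

\begin{definition}
A \df{pattern} of height $h\le d$ is a function $x$ from the words of length at most $h$ to the numbers below $2^{d+1}$, such that $x(w)\neq x(w')$ whenever $w$ is a proper initial segment of $w'$. For $|w|\le h$, we write $x_w$ for the pattern of height $h-|w|$ given by $x_w(u)=x(wu)$. For $j\le h$, we write $x\res j$ for the restriction of $x$ to the words of length at most $j$. The set of patterns of height $d$ is denoted by $V$.

A \df{tree} is either the leaf $\bullet$, of height $0$, or a pair $(t_0,t_1)$ of trees, whose height is one more than the greater of the heights of $t_0$ and $t_1$.
\end{definition}

\begin{definition}
A \df{pruning} of height $d$ is a function $\pi$, not required to be definable, from $V$ to the trees of height at most $d$, with the following property. For every $v\in V$, the tree $\pi(v)$ is a pair $(t_0,t_1)$, and whenever $i<2$ and $u\in V$ satisfies $u\res(d-1)=v_i$, we have $\pi(u)=t_i$.
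\end{definition}

The graph of a pruning is a bounded subset of $M$. Its definition involves neither formulae nor $S$, and depends only on an initial segment of the model.

\begin{lemma}\label{l_truth}
Let $(M,S)\models\CT\res[0,c]$, let $k+d\le c$, and let $A$ be the graph of a pruning $\pi$ of height $d$. Then there is a set $T$ definable in $(M,S,A)$ which satisfies clauses 1 and 2 of Theorem \ref{th_main} and agrees with $S$ on sentences of depth at most $k$.
\end{lemma}

\begin{proof}
By recursion in $M$, we assign to every formula $\phi$ a pattern $\view(\phi)\in V$. If $\phi$ is atomic, let $\view(\phi)(w)=|w|$. Otherwise, let $\phi_0,\phi_1$ be the immediate subformulae of $\phi$, where $\phi_0=\phi_1$ if there is only one. Put
\[
\view(\phi)(iw)=\view(\phi_i)(w)\qquad\textnormal{for } i<2 \textnormal{ and } |w|<d,
\]
and let $\view(\phi)(\emptyset)$ be the least number which is not among these values. There are only $2^{d+1}-2$ nonempty words to consider, so $\view(\phi)$ is indeed a pattern. Since $\view(\phi_i)\res(d-1)=\view(\phi)_i$, every compound formula satisfies
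\begin{equation}\label{e_coherent}
\pi(\view(\phi))=\bigl(\pi(\view(\phi_0)),\,\pi(\view(\phi_1))\bigr).
\end{equation}

Again by recursion in $M$, we define a formula $\phi|t$ for each formula $\phi$ and each tree $t$. If $\dpt(\phi)\le k$, then $\phi|t$ is $\phi$. If $\dpt(\phi)>k$, then $\phi|\bullet$ is $0=0$, and for $t=(t_0,t_1)$ we use the appropriate one of the clauses
\[
(\neg\psi)|t=\neg(\psi|t_0),\qquad (\psi\vee\chi)|t=(\psi|t_0)\vee(\chi|t_1),\qquad (\exists v\psi)|t=\exists v(\psi|t_0).
\]
Let
\[
\phi^*=\phi\,|\,\pi(\view(\phi)),\qquad T=\{\phi\mid \phi\textnormal{ is a sentence and }S(\phi^*)\}.
\]
The formula $\phi^*$ has depth at most $k+d\le c$, and its free variables are among those of $\phi$. If $\dpt(\phi)\le k$, then $\phi^*=\phi$. Furthermore,
\begin{equation}\label{e_hom}
(\neg\psi)^*=\neg\psi^*,\qquad(\psi\vee\chi)^*=\psi^*\vee\chi^*,\qquad(\exists v\psi)^*=\exists v\,\psi^*.
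\end{equation}
This is trivial if the compound formula has depth at most $k$, and follows from \eqref{e_coherent} otherwise. Finally, neither the depth nor the view of a formula depends on the terms and variables occurring in it. Hence the operation $*$ commutes with substituting closed terms, with replacing closed terms by other closed terms, and with renaming bound variables. In particular, $(\psi[\num{x}/v])^*=\psi^*[\num{x}/v]$.

Each axiom of $\CT^-$ for $T$ now follows from the corresponding axiom for $S$. For instance,
\[
T\exists v\psi\ \equiv\ S(\exists v\,\psi^*)\ \equiv\ \exists x\,S(\psi^*[\num{x}/v])\ \equiv\ \exists x\,T\psi[\num{x}/v].
\]
In the same way, $T$ inherits $\SRP$ from $S$. For a fixed $\phi(v)$, the set $\{x\mid T\phi(\num{x})\}$ is definable in $(M,S)$ from the parameter $\phi^*$, which gives $\INT$. Collection and clause 2 follow from Proposition \ref{p_bounded} applied to $(M,S)$, because $T$ is definable in $(M,S,A)$.
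\end{proof}

It remains to find a pruning. This is the only place where countability is used.

\begin{lemma}\label{l_pruning}
If $d$ is nonstandard and $V$ is countable, then there is a pruning of height $d$.
\end{lemma}

We will obtain it as a limit of $M$-finite approximations.

\begin{definition}
A \df{rule} of rank $h$ is an $M$-finite function $p$ from the patterns of height $h$ to the trees of height at most $h$. For a pattern $x$ of greater height, we write $p(x)$ for $p(x\res h)$. We say that $p$ is \df{correct} at a pattern $x$ of height greater than $h$ if $p(x)=(p(x_0),p(x_1))$. It is \df{$e$-correct} at a pattern $x$ of height at least $h+e$ if it is correct at $x_w$ for all $w$ with $|w|<e$.
\end{definition}

The next lemma is the combinatorial heart of the argument. It allows us to take care of one more pattern without changing the decisions already made.

\begin{lemma}\label{l_step}
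Let $p$ be a rule of rank $h$, let $v\in V$, and let $e,m\in M$ satisfy $2^{m+1}\le e$ and $h+3e\le d$. Then there is a rule $q$ of rank $h+2e$ such that:
\begin{enumerate}
\item $q$ is $m$-correct at $v$.
\item If $p$ is $e$-correct at $u\in V$, then $q$ is $m$-correct at $u$ and $q(u)=p(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue inside $M$. For a pattern $x$ of height at least $h+e$, let $r(x)$ be the largest $r\le e$ such that $p$ is $r$-correct at $x$. This number depends only on $x\res(h+e)$. Whenever $r(x_i)$ is defined, we have $r(x_i)\ge r(x)-1$.

There are fewer than $2^m$ words of length less than $m$. Therefore we can choose $j$ such that
\begin{equation}\label{e_gap}
1\le j\le 2^m\qquad\textnormal{and}\qquad r(v_w)\neq j\ \textnormal{ whenever } |w|<m.
\end{equation}
Let $\Lambda=\{v(w)\mid |w|<m\}$, so that $|\Lambda|<2^m$. Call a pattern $x$ of height at least $h+e$
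\begin{itemize}
\item \emph{old}, if $r(x)\ge j$;
\item \emph{open}, if $r(x)<j$ and $x(\emptyset)\in\Lambda$;
\item \emph{closed}, otherwise.
\end{itemize}

Let $x$ have height at least $h+2e$. The labels along any branch of $x$ are distinct, and $|\Lambda|<2^m$. So every branch reaches, in fewer than $2^m$ steps, a word $w$ for which $x_w$ is not open. All the patterns met on the way have height at least $h+e$. Let $q(x)$ be the tree which branches as long as $x_w$ is open, and at the first word $w$ at which $x_w$ is not open, continues as $p(x_w)$ if $x_w$ is old, and as $\bullet$ if it is closed. This tree has height at most $h+2^m$ and depends only on $x\res(h+e+2^m)$. Thus $q$ is a rule of rank $h+2e$, and it agrees with $p$ on old patterns.

We claim that $q$ is correct at a pattern $x$ of height greater than $h+2e$ if either $x$ is open or $r(x)>j$. In the first case, this holds by construction. In the second case, $p$ is correct at $x$, and the patterns $x,x_0,x_1$ are all old, so $q$ agrees with $p$ on them.

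Let $|w|<m$. Then $v_w$ has height greater than $h+2e$, and $v_w(\emptyset)\in\Lambda$. By \eqref{e_gap}, either $v_w$ is open or $r(v_w)>j$. This proves the first item. If $p$ is $e$-correct at $u$, then
\[
r(u_w)\ge e-|w|>e-m\ge 2^m\ge j,
\]
so $q$ is correct at $u_w$. Since $r(u)=e\ge j$, the pattern $u$ is old, and $q(u)=p(u)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_pruning}]
Enumerate $V$ as $v^0,v^1,\ldots$ in order type $\omega$. Let $e_0=\lfloor d/4\rfloor$, and let $e_{n+1}$ be the largest $m$ with $2^{m+1}\le e_n$. All these numbers are nonstandard, and $e_{n+1}\le e_n/2$. Let $h_0=0$ and $h_{n+1}=h_n+2e_n$. By induction, $h_n\le 4(e_0-e_n)$, so $h_n+3e_n\le d$.

Let $p_0$ be the rule of rank $0$ with constant value $\bullet$. Obtain $p_{n+1}$ by applying Lemma \ref{l_step} to $p_n$, $v^n$, $e=e_n$ and $m=e_{n+1}$. Then $p_n$ has rank $h_n$. For every $l<n$, it is $e_n$-correct at $v^l$, and $p_n(v^l)=p_{l+1}(v^l)$. Let $\pi(v)$ be the eventual value of $p_n(v)$.

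For $v\in V$ and all large $n$, we have $\pi(v)=p_n(v)=(p_n(v_0),p_n(v_1))$. Suppose that $u\res(d-1)=v_i$. Since $h_n\le d-1$, for all large $n$ we have $p_n(v_i)=p_n(u)=\pi(u)$. So $\pi$ is a pruning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $k=0$ if no $k$ is given. By overspill, there is a nonstandard $d\le c-k$ such that all pairs consisting of a pattern of height $d$ and a tree of height at most $d$ have codes in $[0,b]$. Then $V$ is countable. Lemma \ref{l_pruning} gives a pruning whose graph is contained in $[0,b]$, and Lemma \ref{l_truth} gives $T$.
\end{proof}

\section{Models with a full truth predicate}

Countability can be replaced by an assumption of the opposite kind.

\begin{lemma}\label{l_sat}
If $M\models\PA$ is $\omega_1$-saturated, then it has a pruning of every nonstandard height $d$.
\end{lemma}

\begin{proof}
Consider the patterns whose height is $d-n$ for some $n\in\omega$. Identify two of them if they have the same restriction to some such height, and let $G$ be the set of equivalence classes. The operations $x\mapsto x_i$ induce maps $g\mapsto g_i$ on $G$. No nonempty finite composition of these maps has a fixed point, because equivalent patterns have the same value at $\emptyset$ and labels along a branch are distinct. It is enough to find trees $t_g$ of height at most $d$ such that
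\begin{equation}\label{e_system}
t_g=(t_{g_0},t_{g_1})
\end{equation}
for all $g\in G$. Indeed, we can then let $\pi(v)$ be the tree assigned to the class of $v$.

By saturation, there is a strictly increasing $\omega_1$-sequence of elements $j<d$ with $d-j$ nonstandard. Let $J$ be its downward closure. By Zorn's Lemma, take a maximal solution of \eqref{e_system} with heights in $J$, defined on a set $H\subseteq G$ closed under both maps. Suppose that some $g$ is not in $H$, and let $C$ be the closure of $\{g\}$ under both maps. Since $C$ is countable, there is $h\in J$ which exceeds by a nonstandard amount all the heights of the trees assigned to $C\cap H$.

Any finitely many of the equations \eqref{e_system} for the elements of $C\setminus H$ have a solution with heights at most $h$. Namely, give the value $\bullet$ to the unknowns which are not on the left side of any of these equations, and compute the remaining ones, which is possible as there are no cycles. By saturation, all the equations for $C\setminus H$ have such a solution. This contradicts maximality.
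\end{proof}

\begin{theorem}\label{th_char}
Let $M\models\PA$ be a model of any cardinality which has a countable nonstandard initial segment or is $\omega_1$-saturated. The following are equivalent.
\begin{enumerate}
\item $M$ expands to a model of $\CT^-$.
\item $M$ carries a partial inductive truth predicate.
\item $M$ expands to a model of $\CT^-+\SRP+\INT+\Coll$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{th_lw} shows that 1 implies 2. That 2 implies 3 follows from Theorem \ref{th_main} in the first case, and from Lemmata \ref{l_sat} and \ref{l_truth} in the second. The remaining implication is trivial.
\end{proof}

Already for countable $M$, this gives a short new proof of Wcisło's theorem that $\CT^-+\Coll$ is conservative over $\PA$. For $\omega_1$-like models, we obtain a criterion which does not mention truth at all.

\begin{theorem}\label{th_omega1}
For an $\omega_1$-like model $M\models\PA$, the following are equivalent.
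\begin{enumerate}
\item $M$ expands to a model of $\CT^-$.
\item $M$ carries a partial inductive truth predicate.
\item Some proper elementary end-extension of $M$ expands to a model of $\CT^-$.
\item Some proper elementary end-extension of $M$ is recursively saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two items are equivalent by Theorem \ref{th_char}. They imply 3 by Theorem \ref{th_ms} and the second clause of Theorem \ref{th_main}. By Theorem \ref{th_lw}, item 3 implies 4.

Assume that $M\prec_e N$, where $N$ is recursively saturated, and let $n\in N\setminus M$. There is an $N$-finite set $s$ which realises the type
\[
\bigl\{\forall x<n\,\bigl(\langle k,x\rangle\in s\equiv\Tr_k(x)\bigr)\ \big|\ k\in\omega\bigr\}.
\]
Let $X$ be the trace of $s$ on $M$. All bounded initial parts of $X$ are $M$-finite, so $(M,X)$ satisfies $\Delta_0$-induction. By Fact \ref{f_coll}, it satisfies full induction. For standard $k$, the section $X_k=\{x\mid\langle k,x\rangle\in X\}$ is the set defined in $M$ by $\Tr_k$, so it satisfies $\CT^-\res[0,k]$. By overspill, $X_c$ satisfies $\CT^-\res[0,c]$ for some nonstandard $c$. This proves 2.
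\end{proof}

An argument of Visser presented in \cite{lw-local} shows that 1 implies 3 for all models. Theorem \ref{th_omega1} reverses this implication in the $\omega_1$-like case. We do not claim a characterisation for models which meet neither hypothesis of Theorem \ref{th_char}. By Lemma \ref{l_truth}, its conclusion holds in every model which has prunings of arbitrarily small nonstandard height.

\section{Collection over other base theories}

Since Proposition \ref{p_bounded} needs very little induction, Kaye's question can be answered over base theories whose own predicates are not inductive. Let $L$ extend $\LPA$ with finitely many relation symbols. For an $L$-theory $U$, let $\CT^-[U]$ be $U$ together with axioms 1--6 for all $L$-sentences, with the evident clauses for the new atomic sentences.

\begin{theorem}\label{th_base}
Suppose that $U$ contains $\PA$, with induction for arithmetical formulae only, and collection for all $L$-formulae. Then $\CT^-[U]$ with collection for all formulae of $L\cup\{T\}$ is conservative over $U$.
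\end{theorem}

\begin{proof}
Take any model of $U$. Add to its theory a constant $c$, a predicate $S$, and axioms saying that:
\begin{itemize}
\item $c>n$, for each $n\in\omega$;
\item $S$ satisfies $\CT^-\res[0,c]$ for $L$-sentences;
\item collection holds for all formulae of $L\cup\{S\}$;
\item for each $n\in\omega$, all definable subsets of $[0,\exp_n(c)]$ are coded.
\end{itemize}
Every finite part of this theory is satisfied in the given model, with a standard $c$ and the $L$-definable truth predicate for sentences of depth at most $c$. Let $\cM$ be a countable model of the whole theory. By Lemma \ref{l_pruning}, it has a pruning of some height $d\le c$ whose graph $A$ is contained in $[0,c]$.

Define $T$ as in the proof of Lemma \ref{l_truth}, with $k=0$, for $L$-formulae. The recursions defining $\view(\phi)$ and $\phi|t$ are purely arithmetical, and the verification of axioms 1--6 used no induction for $S$. Collection holds in $(\cM,A)$ by Proposition \ref{p_bounded}, so it holds for $L\cup\{T\}$. Thus every completion of $U$ is consistent with the theory in question.
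\end{proof}

The resulting theory satisfies the assumptions of the theorem again. Hence Tarski's hierarchy of compositional truth predicates $T_1,T_2,\ldots$, each for the language with the earlier ones, remains conservative over $\PA$ when collection is added for the entire language.

\section{End-extensions of models of $\CT^-$}

In \cite{lw-local}, the authors looked for a conservative extension of $\CT^-$ whose countable models could be end-extended indefinitely. If auxiliary symbols are allowed, we can have this in every cardinality, and with elementary extensions. Let $\Theta$ be the theory with symbols $S,A,T,c,d$ which says that $S$ satisfies $\CT\res[0,c]$ (with induction for formulae not involving $A$ or $T$), that $1\le d\le c$, that $A$ is the graph of a pruning of height $d$, and that $T$ is defined from $S$ and $A$ as in Lemma \ref{l_truth}, with $k=0$.

\begin{cor}\label{cor_theta}
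The theory $\Theta$ proves $\CT^-+\SRP+\INT+\Coll$ and is conservative over $\PA$. Every model of $\Theta$ has a proper elementary end-extension.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{l_truth}. By Lemma \ref{l_pruning}, every countable model with a partial inductive truth predicate expands to $\Theta$, which gives conservativity. For the last claim, apply Theorem \ref{th_ms} to $(M,S)$, and then use Proposition \ref{p_bounded}.
\end{proof}

The truth-theoretic principles listed in this corollary do not by themselves suffice for end-extensions.

\begin{theorem}\label{th_dead}
There is an $\omega_1$-like model $(M,T)\models\CT^-+\SRP+\INT+\Coll$ which has no proper end-extension satisfying $\CT^-$.
\end{theorem}

Mills \cite{mills} showed that uncountably many inductive, eventually different functions into a countable interval prevent elementary end-extensions. We will make such functions definable by nonstandard formulae. We need them on an $\omega_1$-like model and with some additional properties. The following lemma is proved in the Appendix.

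\begin{lemma}\label{l_chain}
There are a continuous chain $(M_\alpha)_{\alpha<\omega_1}$ of proper elementary end-extensions of countable models of $\PA$, with union $M$, a nonstandard $a\in M_0$, and functions $f_\alpha\colon M\to[0,a)$ for $\alpha<\omega_1$, such that:
\begin{enumerate}
\item If $\alpha\neq\beta$, then $f_\alpha(x)\neq f_\beta(x)$ for all sufficiently large $x\in M$.
\item If $Z$ is an $M$-finite set whose internal cardinality is in $M_0$, then $Z\cap M_\delta$ is bounded in $M_\delta$ for every $\delta<\omega_1$.
\item For each finite $u\subseteq\omega_1$, there is a full compositional truth predicate $S_u$ for the language which extends $\LPA$ with binary symbols $F_\alpha$, $\alpha\in u$, denoting the graphs of the functions $f_\alpha$. The expansion of $M$ with all the predicates $S_u$ satisfies full induction.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th_dead}]
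Take the objects given by Lemma \ref{l_chain}. Fix a nonstandard $d\in M_0$ and, by Lemma \ref{l_pruning}, a pruning $\pi$ of height $d$. Choose $e_\alpha\in M_{\alpha+1}\setminus M_\alpha$ and let $I_\alpha=[e_\alpha-d,e_\alpha]$. Then $I_\alpha\subseteq M_{\alpha+1}\setminus M_\alpha$.

An $M$-finite set $Z$ of cardinality at most $2^d$ meets only finitely many of these intervals. Indeed, if it met $I_{\alpha_n}$ for $\alpha_0<\alpha_1<\cdots$, then $Z\cap M_\delta$ would be cofinal in $M_\delta$ for $\delta=\sup_n\alpha_n$.

We define $\phi^\dagger$ in the same way as $\phi^*$ in the proof of Lemma \ref{l_truth}, with $k=0$, except for one change. Suppose that a subformula $\psi$ is reached at a leaf of $\pi(\view(\phi))$, that $\psi$ is quantifier-free, and that $\dpt(\psi)\in I_\alpha$. Then we replace $\psi$ not with $0=0$, but with $F_\alpha(s,t)$, where $s=t$ is the leftmost atomic subformula of $\psi$. The tree has at most $2^d$ leaves. So by the previous paragraph, only a finite set $u$ of indices is relevant for a given $\phi$. Hence $\phi^\dagger$ is obtained by a recursion in $M$ with finitely many parameters, and is a formula in the language of $S_u$.

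For a sentence $\phi$, let $T(\phi)$ hold iff $S_u(\phi^\dagger)$ does. The choice of a sufficiently large $u$ does not matter, because by induction any two of the predicates $S_u$ agree on their common language. What happens at a leaf depends only on the subformula found there, so \eqref{e_coherent} again yields \eqref{e_hom}. Also, $\dagger$ commutes with the same changes of terms and variables as $*$, and these changes do not affect $u$. As before, $(M,T)\models\CT^-+\SRP+\INT$. Collection holds by Fact \ref{f_coll}.

Let $\eta_0(x,y)$ be $x=y$, and let $\eta_{e+1}$ be $\eta_e\vee\eta_e$. Write $\theta_\alpha$ for $\eta_{e_\alpha}$. Every subformula of $\theta_\alpha$ at distance at most $d$ from the root is $\eta_e$ for some $e\in I_\alpha$. So $\theta_\alpha^\dagger$ is built from $F_\alpha(x,y)$ by disjunctions alone. By induction for $S_{\{\alpha\}}$,
\[
T\theta_\alpha(\num{x},\num{y})\quad\textnormal{iff}\quad f_\alpha(x)=y.
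\]
Consequently, for all $\alpha\neq\beta$ there is $b_{\alpha\beta}\in M$ such that $T$ contains the sentences
\[
\forall x\,\exists y<\num{a}\ \theta_\alpha(x,y),\qquad\forall x>\num{b_{\alpha\beta}}\ \forall y\ \neg\bigl(\theta_\alpha(x,y)\wedge\theta_\beta(x,y)\bigr).
\]

Suppose that $(K,T')\models\CT^-$ is a proper end-extension of $(M,T)$, and pick $x\in K\setminus M$. The displayed sentences belong to $T'$. By the compositional axioms, for every $\alpha$ there is $y_\alpha<a$ such that $T'\theta_\alpha(\num{x},\num{y_\alpha})$, and these elements are pairwise distinct. But the interval $[0,a)$ is the same in $K$ as in $M_0$, so it is countable. This is a contradiction.
\end{proof}

By Theorem \ref{th_omega1}, the arithmetical part of this model does have elementary end-extensions with truth predicates. The obstruction lies entirely in $T$.

\section{Appendix}

We prove Lemma \ref{l_chain}. We use Cohen forcing over models of arithmetic, as in \cite{simpson} and \cite[Chapter 6]{ks}.

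Given a number $a$ and $m\in\omega$, let $P_m$ be the set of finite sequences of $m$-tuples of numbers below $a$. We say that $\tau$ \df{extends} $\sigma$ if $\sigma$ is an initial segment of $\tau$ and each entry of $\tau$ beyond $\sigma$ has pairwise distinct coordinates. In the standard model, define the forcing relation between elements of $P_m$ and sentences of $\LPA\cup\{F_1,\ldots,F_m\}$ in the usual way:
\begin{itemize}
\item $\sigma$ forces $s=t$ iff $\val{s}=\val{t}$.
\item $\sigma$ forces $F_i(s,t)$ iff $\val{s}<|\sigma|$ and the $i$-th coordinate of $\sigma(\val{s})$ is $\val{t}$.
\item $\sigma$ forces a disjunction iff it forces a disjunct. It forces an existential sentence iff it forces a numerical instance.
\item $\sigma$ forces $\neg\phi$ iff no extension of $\sigma$ forces $\phi$.
\end{itemize}
Let $L_0$ extend $\LPA$ with symbols for these relations, one for each $m$, with $a$ as an additional argument. Let $M_0$ be a countable nonstandard elementary extension of the standard model in this language. Fix a nonstandard $a\in M_0$.

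Let $N\succeq M_0$, and let $\bar f=(f_1,\ldots,f_m)$ be a tuple of functions from $N$ to $[0,a)$. Write $\bar f\res x$ for the sequence of tuples $\bar f(y)$, $y<x$. We call $\bar f$ \df{generic} if all these sequences are $N$-finite and there is a \df{threshold} $b\in N$ such that:
\begin{itemize}
\item for $y\ge b$, the values $f_1(y),\ldots,f_m(y)$ are pairwise distinct;
\item every $L_0$-definable dense subset of $P_m$ contains $\bar f\res x$ for some $x\ge b$.
\end{itemize}
Every larger number is then also a threshold. For $x\ge b$, the chain of the sequences $\bar f\res y$ also meets every $L_0$-definable set which is dense among the extensions of $\bar f\res x$. Since $a$ is nonstandard, an extension made in some of the coordinates can always be completed to an extension in all of them. It follows that subtuples of generic tuples, taken in any order, are generic. Call a family of functions \df{generic} if all its finite tuples without repetitions are.

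Let $\bar f$ be generic. For each standard formula of $L_0\cup\{F_1,\ldots,F_m\}$, the forcing relation is $L_0$-definable, and the formula holds in $(N,\bar f)$ iff it is forced by $\bar f\res x$ for some $x\ge b$. Given $\sigma$ and a formula $\phi(x)$, either no extension of $\sigma$ forces any instance of $\phi$, or there is a least $x$ such that some extension $\tau$ forces $\phi(x)$. In the latter case, $\tau$ also forces $\neg\phi(y)$ for all $y<x$. By genericity, $(N,\bar f)$ satisfies the least number principle, hence full induction.

For sentences of $\LPA\cup\{F_1,\ldots,F_m\}$ in the sense of $N$, forcing is a relation of $L_0$, and it obeys the clauses above by elementarity. Each such sentence is decided on a definable dense set. Therefore
\begin{equation}\label{e_forced}
\{\phi\mid \bar f\res x\textnormal{ forces }\phi\textnormal{ for some }x\ge b\}
\end{equation}
is a full compositional truth predicate for this language. It is definable in the $L_0$-structure $N$ expanded with $\bar f$.

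\begin{lemma}\label{l_onemore}
If $N\succeq M_0$ is countable, then every countable generic family on $N$ can be enlarged by one more function.
\end{lemma}

\begin{proof}
List the family as $f_1,f_2,\ldots$, and write $\bar f^n$ for $(f_1,\ldots,f_n)$. If the family is finite, all indices below are capped at its size. Choose increasing thresholds $b_n$ for the tuples $\bar f^n$. List all pairs $(k,D)$, where $D$ is an $L_0$-definable dense subset of $P_{k+1}$, so that the $n$-th pair has $k\le n$. We build $N$-finite sequences $s_0\subseteq s_1\subseteq\cdots$, starting from the empty one.

Suppose that $s_n$ is given and that $(k,D)$ is the $n$-th pair. Prolong $s_n$ to a sequence $s'$ of length $x\ge b_n$, taking at each new place the least value not taken there by $f_1,\ldots,f_n$. Let $\sigma=\bar f^n\res x$. Let $E$ be the set of those extensions $\tau$ of $\sigma$ in $P_n$ for which there is a sequence $s$ of length $|\tau|$ such that:
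\begin{itemize}
\item $(\tau,s)$ extends $(\sigma,s')$ in $P_{n+1}$;
\item deleting the coordinates $k+1,\ldots,n$ from $(\tau,s)$ leaves an element of $D$.
\end{itemize}
The set $E$ is dense among the extensions of $\sigma$. Indeed, given such an extension, first prolong $s'$ to the same length while avoiding its values. Then extend the first $k$ coordinates together with the last one so as to enter $D$. Finally, fill in the remaining coordinates with unused values. By genericity, some $\bar f^n\res y$ is in $E$. Let $s_{n+1}$ be a corresponding $s$.

The lengths of the sequences $s_n$ are cofinal in $N$, since for each $x$ the conditions of length at least $x$ form a dense set. Let $f=\bigcup_n s_n$. It differs from $f_1,\ldots,f_k$ at all places from $|s_k|$ on. By construction, $(f_1,\ldots,f_k,f)$ is generic with threshold $\max(b_k,|s_k|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l_chain}]
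Suppose that we have a countable $M_\alpha$ with a generic family $(f_\beta)_{\beta<\alpha}$. Add $f_\alpha$ by Lemma \ref{l_onemore}. The resulting structure, in the language $L_0\cup\{f_\beta\mid\beta\le\alpha\}$, satisfies full induction. Let $M_{\alpha+1}$ be its proper countable conservative elementary end-extension, given by Theorem \ref{th_ms}. Take unions at limit stages. Genericity with a given threshold is expressed by a first-order scheme, so it is preserved along the chain. Thus $(f_\alpha)_{\alpha<\omega_1}$ is a generic family on $M$. This gives item 1, and item 3 with the predicates \eqref{e_forced}.

For item 2, pick $x\in M_{\delta+1}\setminus M_\delta$. The code of $Z\cap[0,x]$ lies in $M_{\delta+1}$. By conservativity, $Z\cap M_\delta$ is definable in an expansion of $M_\delta$ which satisfies full induction. If it were unbounded, then by induction it would have initial parts of every cardinality in $M_\delta$. This is impossible, since the cardinality of $Z$ is in $M_0$.
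\end{proof}

\end{document}
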